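\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\Sf{\mathbb S}
\def\Cc{C^{\infty}_{\rm comp}}
\def\supp{{\rm supp}}
\def\ran{{\rm ran}}
\def\tr{{\rm tr}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[Transplantation and Scattering Matrix for Exterior Domains]{Transplantation, Scattering Matrix and Rigidity for Laplace Operators on Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the transplantation method, which gives the known isospectral drums, cannot give non-congruent isophasal obstacles in $\RE^{n}$, $n\ge 2$: two transplantable exterior domains are congruent. This holds for Dirichlet, Neumann and Robin boundary conditions; the tile is an arbitrary open set, and screens and fins are allowed. For sound-soft obstacles we also show that the scattering matrix at one energy, known only up to conjugation by an invertible element of the algebra of a finite orthogonal group, determines the obstacle up to congruence. Both results come from a trace identity in which the mirrors of the group are ordered along a straight line. Invertibility is essential: in each odd dimension $n\ge3$ we construct non-congruent sound-soft obstacles whose scattering matrices are unitarily equivalent outside a fraction $O(n^{-1/2})$ of the parity classes. Whether non-congruent isophasal obstacles can be obtained by other means is not decided here.
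\end{abstract}

\maketitle

\section{Introduction}
Given a compact obstacle in $\RE^{n}$ with connected complement $\Omega$, let $S_{k}$ denote the scattering matrix of the Dirichlet or Neumann Laplacian in $\Omega$. The determinant of $S_{k}$ and the poles of its continuation do not change under rigid motions, and they take the place of the eigenvalues of a bounded domain. The exterior version of Kac's problem asks whether they determine $\Omega$ up to congruence. Hassell and Zelditch \cite{HZe} proved a compactness theorem for isophasal classes of smooth planar obstacles. Uniqueness is known for balls, in dimension three in the Dirichlet case \cite{HZw} and in all odd dimensions in the Neumann case \cite{Chr}, and within a class of symmetric analytic obstacles in the plane \cite{Ze}. We know of no pair of non-congruent sound-soft, or sound-hard, obstacles having the same scattering phase.

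For bounded plane domains, counterexamples were found by Gordon, Webb and Wolpert \cite{GWW} by means of Sunada's theorem \cite{Su}. In the form given to it by Buser and B\'erard (see \cite{Bu}, \cite{Be}, \cite{BCDS}), the method consists in cutting two domains into congruent tiles and in \emph{transplanting} functions from one to the other with a constant invertible matrix. It adapts well to scattering: it gives isophasal surfaces with Euclidean or hyperbolic ends (see \cite{BP}, \cite{BD}) and isoscattering graphs \cite{BSS1}. Isophasal metrics on $\RE^{n}$ were obtained in \cite{GP} by torus actions. As regards obstacles, Okada, Shudo, Tasaki and Harayama \cite{OSTH} conjectured that isospectral drums are told apart by their scattering poles, and Band, Sawicki and Smilansky \cite{BSS2} observed that the symmetry behind these drums does not extend to their exteriors. That observation concerns one particular construction. It leaves open whether a different tile, necessarily an unbounded one, could do for obstacles what the triangle does for drums.

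The first aim of this paper is to answer this question in the negative, in every dimension (see Theorem \ref{trans}). We make no assumption on the shape of the tile or on the way its copies are glued. The proof has two steps. We first show that a transplantation between exterior domains is, after a rigid motion, a linear combination $T=\sum_{g\in W}c(g)g$ of the elements of a finite orthogonal group $W$. We then show that such an operator can carry one form domain onto the other only if the obstacles are congruent (see Theorem \ref{rigid}).

Let us stress that the second step is immediate for obstacles which are the closures of their interiors. The difficulty comes from screens and fins lying in the mirrors of $W$. On a mirror, the contributions of $g$ and $gr$, where $r$ is the reflection, may cancel; this is the cancellation on which the construction of isospectral drums relies, and it does produce non-zero intertwining operators between non-congruent obstacles. To rule out invertible ones we attach a projection in $\ell^{2}(W)$ to each point of a mirror, and we multiply these projections in the order in which a straight line meets the mirrors. The trace of the product then counts the elements of $W$ which match the two obstacles at the chosen points.

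In Section 5 we dispense with tiles and assume a relation between the scattering data alone: if $S_{2,k}T=TS_{1,k}$ for one $k>0$ and one invertible $T$ as above, then two sound-soft obstacles are congruent (see Theorem \ref{fixed}). For $T=1$ this is the classical uniqueness theorem at fixed energy (see e.g. \cite{CK}). Here the obstacles are arbitrary compact sets with connected complement, and the union of their images under $W$ may enclose cavities.

In Section 6 we show that these results are close to failing. For every odd $n\ge3$ we give two non-congruent star-shaped sound-soft obstacles whose scattering matrices are intertwined, at all energies, by a partial isometry which annihilates only $\binom{n}{(n-1)/2}$ of the $2^{n}$ parity classes (see Theorem \ref{near}).

Some of our tools are not new. Testing a transplantation by traces of words in the gluing matrices is standard (see e.g. \cite{He}). Lemma \ref{fold} is a geometric form of the fact that deleting letters from a reduced word in a Coxeter group changes the element it represents (see \cite{Hu}); reading a coloring by a walk which never turns back is reminiscent of Howard's work on periodic sceneries \cite{Ho}. The use of sources concentrated near a boundary point in Section 5 goes back to Isakov \cite{Is} and to Kirsch and Kress \cite{KK}.

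We end with two remarks on the scope of our results. We do not prove that the scattering phase determines an obstacle, and so the exterior Kac problem remains open; what we prove is that transplantation cannot supply a counterexample. Moreover we use in an essential way that the boundary condition is of the same type on the whole obstacle, and we claim nothing about mixed Dirichlet--Neumann conditions, which are known to be more flexible already for bounded domains (see \cite{LPP}, \cite{He}).

\section{Preliminaries}

\subsection{Exterior domains and form domains}
All through the paper $n\ge2$. An \emph{exterior domain} is a connected open set $\Omega\subseteq\RE^{n}$ with compact complement. Functions on $\Omega$ are extended by zero, so that $H^{1}_{0}(\Omega)\subseteq H^{1}(\RE^{n})$ and $H^{1}(\Omega)\subseteq L^{2}(\RE^{n})$. Scalar products are antilinear in the first argument.

By a \emph{Laplace operator} in $\Omega$ we mean a self-adjoint extension in $L^{2}(\Omega)$, bounded from above, of $\Delta|\Cc(\Omega)$; it acts on its domain as the distributional Laplacian. We consider two cases, and in each one we define a compact set $K$:
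\begin{itemize}
\item[(D)] the form domain is $H^{1}_{0}(\Omega)$, and $K:=\RE^{n}\backslash\Omega$;
\item[(N)] the form domain is $H^{1}(\Omega)$, and $K:=\partial\Omega$.
\end{itemize}
Case (D) is the Dirichlet Laplacian. Case (N) contains the Neumann Laplacian and, for instance on Lipschitz boundaries, the Robin Laplacians with bounded coefficients. In both cases $\Omega$ is the unbounded component of $\RE^{n}\backslash K$.

A point $x\in K$ is \emph{removable} if there is a ball $B$ centered at $x$ such that $\Cc(B)\subseteq H^{1}_{0}(\Omega)$ in case (D), or such that $u|B\in H^{1}(B)$ for all $u\in H^{1}(\Omega)$ in case (N). Isolated points are removable, and the Laplacian does not feel them. \emph{We always suppose that $K$ has no removable points.} This holds, for example, for finite unions of closed Lipschitz bodies and of smooth screens.

We use the following standard facts about a finite union $Z$ of affine subspaces of codimension at least two. For any open set $D$, the space $\Cc(D\backslash Z)$ is dense in $H^{1}_{0}(D)$, one has $H^{1}(D\backslash Z)=H^{1}(D)$, and $D\backslash Z$ is connected whenever $D$ is.

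\begin{lemma}\label{local}
1) For any $Z$ as above, $K\backslash Z$ is dense in $K$.

\noindent 2) In case (D), any $v\in C^{\infty}(\RE^{n})\cap H^{1}_{0}(\Omega)$ vanishes on $K$.

\noindent 3) In case (N), let $r$ be the reflection in a hyperplane through $x$ and let $B$ be a ball centered at $x$. If $(u-u\circ r)|B\in H^{1}(B)$ for all $u\in H^{1}(\Omega)$, then $x\notin K$.
\end{lemma}
\begin{proof}
1) Suppose that a ball $B$ centered at a point of $K$ meets $K$ only in $Z$. In case (D), $B\backslash Z\subseteq\Omega$, and so $\Cc(B)\subseteq H^{1}_{0}(\Omega)$. In case (N), the connected set $B\backslash Z$ lies either in $\Omega$ or in its complement, and so any $u\in H^{1}(\Omega)$ belongs to $H^{1}(B\backslash Z)=H^{1}(B)$. In both cases the center of $B$ would be removable.

2) If $v$ has no zeros in a ball $B$, then $\phi=(\phi/v)v\in H^{1}_{0}(\Omega)$ for any $\phi\in\Cc(B)$. Thus the center of $B$ is not in $K$.

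3) Let $B_{\pm}$ be the two open half-balls and let $u\in H^{1}(\Omega)$. The hypothesis, applied to $\phi u$ with $\phi\in\Cc(B_{\pm})$, gives $u\in H^{1}_{\rm loc}(B_{\pm})$. The gradient of $u$ in $B_{\pm}$ is square integrable on $B_{\pm}\cap\Omega$ and vanishes a.e. on $B_{\pm}\backslash\Omega$, where $u=0$. Hence $u\in H^{1}(B_{\pm})$. The jump of $u-u\circ r$ across the hyperplane is twice the jump of $u$. Therefore the latter is zero and $u\in H^{1}(B)$. Since $K$ has no removable points, $x\notin K$.
\end{proof}

\subsection{Finite groups of isometries}
A rigid motion $g$ acts on functions by $gu:=u\circ g^{-1}$. Let $W\subset O(n)$ be a finite group. To any $c:W\to\CO$ we associate the operator
\be\label{T}
T:=\sum_{g\in W}c(g)\,g\,,
\ee
which acts on functions on $\RE^{n}$, on any $W$-invariant subset of $\RE^{n}$, and on the unit sphere $\Sf^{n-1}$. We also associate to $c$ the convolution
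$$
L:\ell^{2}(W)\to\ell^{2}(W)\,,\qquad (L\alpha)(g):=\sum_{h\in W}c(h)\,\alpha(h^{-1}g)\,.
$$
The actions on $L^{2}(\RE^{n})$, $L^{2}(\Sf^{n-1})$ and $\ell^{2}(W)$ are faithful $*$-representations of the finite-dimensional algebra $\CO[W]$. Thus $T$ is invertible, or unitary, in one of them if and only if it is so in the others. The operator $L$ commutes with the right translations
$$
(R_{h}\alpha)(g):=\alpha(gh)\,,\qquad R_{h}R_{h'}=R_{hh'}\,.
$$
For a function $u$ on $\RE^{n}$ we define $u_{x}\in\ell^{2}(W)$ by $u_{x}(g):=u(gx)$. Then
\be\label{orbit}
(Tu)_{x}=Lu_{x}\,.
\ee

The \emph{mirrors} of $W$ are the hyperplanes fixed by the reflections in $W$; there may be none. We denote by $X$ the union of the fixed subspaces of the elements $g\not=1$ of $W$. We denote by $Z\subseteq X$ the union of those fixed subspaces which have codimension at least two and of the intersections of two distinct mirrors. Both sets are $W$-invariant. The stabilizer of $x$ is trivial if $x\notin X$, and it is $\{1,r\}$, with $r$ a reflection, if $x\in X\backslash Z$.

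\subsection{The scattering matrix}\label{scatt}
Here we consider case (D) and recall some results which hold for any exterior domain (see \cite[Chapter 4]{Leis} and \cite[Chapter 4]{DZ}; see also \cite{CK} for the reciprocity relations, whose proofs use Green's formula on a large sphere and the symmetry of the Dirichlet form).

Fix $k>0$. For any $f\in L^{2}(\Omega)$ with bounded support there is a unique function $u=:G f$ such that $\chi u\in H^{1}_{0}(\Omega)$ for all $\chi\in\Cc(\RE^{n})$, $(-\Delta-k^{2})u=f$ in $\Omega$, and $u$ satisfies the outgoing Sommerfeld condition. The operator $\chi G\chi$ is bounded from $L^{2}(\Omega)$ to $H^{1}_{0}(\Omega)$.

We denote by $u^{\infty}$ the far field of an outgoing solution $u$, normalized so that the free fundamental solution with pole at $y$ has far field $\theta\mapsto e^{-ik\theta\cdot y}$. By Rellich's lemma and unique continuation, an outgoing solution of the homogeneous equation in an exterior domain vanishes if its far field does.

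For $\phi\in L^{2}(\Sf^{n-1})$ let $v[\phi](x):=\int_{\Sf^{n-1}}e^{ik\omega\cdot x}\phi(\omega)\,d\omega$, and let $u[\phi]$ be the unique solution of the homogeneous Dirichlet problem in $\Omega$ such that $u[\phi]-v[\phi]$ is outgoing. The scattering matrix
$$
S_{k}\phi:=\phi+\frac{i}{4\pi}\left(\frac{k}{2\pi}\right)^{n-2}\big(u[\phi]-v[\phi]\big)^{\infty}
$$
is unitary in $L^{2}(\Sf^{n-1})$. For $g\in O(n)$, the scattering matrix of $g\Omega$ is $gS_{k}g^{-1}$. Setting $(J\phi)(\omega):=\phi(-\omega)$ and denoting the bilinear transpose by the superscript $t$, one has the reciprocity relations
\be\label{recip}
S_{k}^{t}=JS_{k}J\,,\qquad \int_{\Sf^{n-1}}(Gf)^{\infty}\phi\,d\omega=\int_{\Omega}u[J\phi]\,f\,dx\,.
\ee

\section{A trace identity and the rigidity of form domains}
We start with the choice of an order on the mirrors.

\begin{lemma}\label{fold}
The reflections $r_{1},\dots,r_{m}$ in $W$ can be numbered in such a way that
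$$
r_{j_{1}}r_{j_{2}}\cdots r_{j_{s}}\not=1\qquad\text{whenever}\quad s\ge1\,,\quad 1\le j_{1}<\dots<j_{s}\le m\,.
$$
\end{lemma}
\begin{proof}
Take a line which is parallel to no mirror and which does not meet the intersection of any two of them. On it, take a segment $[p,q]$ containing all the crossing points in its interior. Number the mirrors so that the crossing points $z_{1},\dots,z_{m}$ are met in this order when going from $p$ to $q$.

Put $w_{l}:=r_{j_{1}}\cdots r_{j_{l}}$. Since $r_{j_{l}}$ fixes $z_{j_{l}}$, the segments
$$
[p,z_{j_{1}}]\,,\quad w_{1}[z_{j_{1}},z_{j_{2}}]\,,\quad\dots\,,\quad w_{s}[z_{j_{s}},q]
$$
form a continuous path of length $|p-q|$ from $p$ to $w_{s}q$. The line is transversal to the mirrors, and so the path changes direction at $z_{j_{1}}$. Hence $|p-w_{s}q|<|p-q|$ and $w_{s}\not=1$.
\end{proof}

Fix a sign $\epsilon=\pm1$. For $x\notin Z$ we define an orthogonal projection in $\ell^{2}(W)$ by
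$$
\Pi_{x}:=\begin{cases}1\,,& x\notin X\,,\\ \frac12(1+\epsilon R_{r})\,,& x\text{ lies on the mirror of }r\,.\end{cases}
$$
Given two closed sets $K_{1}$ and $K_{2}$, let $M_{i}^{x}$ be the multiplication by the function $g\mapsto 1_{K_{i}}(gx)$. It commutes with $\Pi_{x}$.

\begin{lemma}\label{trace}
Suppose that $K_{i}\backslash Z$ is dense in $K_{i}$, $i=1,2$, that $L$ is invertible, and that
\be\label{proj}
L\,\Pi_{x}M^{x}_{1}=\Pi_{x}M^{x}_{2}\,L\qquad\text{for all }x\notin Z\,.
\ee
Then $K_{2}=gK_{1}$ for some $g\in W$.
\end{lemma}
\begin{proof}
Let $Y\subset\RE^{n}\backslash Z$ be a finite set and put
$$
W_{i}(Y):=\{g\in W:\ 1_{K_{i}}(gx)=1_{K_{1}}(x)\ \text{ for all }x\in Y\}\,.
$$
We show that $W_{1}(Y)$ and $W_{2}(Y)$ have the same number of elements.

For $x\in Y$ set $N^{x}_{i}:=M_{i}^{x}$ if $x\in K_{1}$ and $N_{i}^{x}:=1-M_{i}^{x}$ otherwise. Since $L$ commutes with $\Pi_{x}$, \eqref{proj} holds with $N^{x}_{i}$ in place of $M^{x}_{i}$. Number the reflections as in Lemma \ref{fold}. Let $N_{i,0}$ be the product of the $N_{i}^{x}$ with $x\in Y\backslash X$, and let $N_{i,j}$, $1\le j\le m$, be the product of the $N_{i}^{x}$ with $x\in Y$ on the mirror of $r_{j}$. Empty products are equal to $1$. The projection $\frac12(1+\epsilon R_{r_{j}})$ commutes with each factor of $N_{i,j}$. Therefore the operators
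$$
A_{i}:=N_{i,0}\;\frac{1+\epsilon R_{r_{1}}}{2}\,N_{i,1}\;\cdots\;\frac{1+\epsilon R_{r_{m}}}{2}\,N_{i,m}
$$
satisfy $LA_{1}=A_{2}L$, and so they have the same trace.

Let us expand the product. The term in which one picks $R_{r_{j}}$ exactly for $j=j_{1}<\dots<j_{s}$ is a multiplication operator times $R_{r_{j_{1}}\cdots r_{j_{s}}}$. For $s\ge1$ its diagonal is zero, by Lemma \ref{fold}. Thus
\be\label{count}
\tr\, A_{i}=2^{-m}\,\tr\big(N_{i,0}N_{i,1}\cdots N_{i,m}\big)=2^{-m}\,\#W_{i}(Y)\,.
\ee
Since $1\in W_{1}(Y)$, the set $W_{2}(Y)$ is never empty.

Now suppose that $g^{-1}K_{2}\not=K_{1}$ for all $g\in W$. Each of these sets is the closure of its part outside $Z$. So for every $g$ there is $x_{g}\notin Z$ with $1_{K_{2}}(gx_{g})\not=1_{K_{1}}(x_{g})$. For $Y=\{x_{g}:g\in W\}$ the set $W_{2}(Y)$ is empty, a contradiction.
\end{proof}

The sign $\epsilon=+1$ corresponds to the Dirichlet case and the sign $\epsilon=-1$ to the Neumann case:

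\begin{theorem}\label{rigid}
Let $\Omega_{1}$, $\Omega_{2}$ be exterior domains and let the operator $T$ in \eqref{T} be unitary. Suppose either that both domains are in case (D) and
$$
T\,\Cc(\Omega_{1})\subseteq H^{1}_{0}(\Omega_{2})\,,\qquad T^{*}\Cc(\Omega_{2})\subseteq H^{1}_{0}(\Omega_{1})\,,
$$
or that both are in case (N) and $TH^{1}(\Omega_{1})=H^{1}(\Omega_{2})$. Then $\Omega_{2}=g\Omega_{1}$ for some $g\in W$.
\end{theorem}
\begin{proof}
Take $\epsilon=+1$ in case (D) and $\epsilon=-1$ in case (N). For $x\notin Z$ let
$$
E_{i}(x):=\ran\big(\Pi_{x}(1-M_{i}^{x})\big)=\{\alpha\in\ran(\Pi_{x}):\alpha(g)=0\text{ whenever }gx\in K_{i}\}\,.
$$
It suffices to prove that
\be\label{LE}
LE_{1}(x)=E_{2}(x)\,.
\ee
Indeed, $L$ is unitary and commutes with $\Pi_{x}$, so that \eqref{LE} gives \eqref{proj}. Then $K_{2}=gK_{1}$ by Lemma \ref{trace} and by 1) in Lemma \ref{local}, and $K_{i}$ determines $\Omega_{i}$.

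\emph{Case (D).} Here $E_{i}(x)=\{u_{x}:u\in\Cc(\Omega_{i})\}$. If $u\in\Cc(\Omega_{1})$, then $Tu$ is smooth and belongs to $H^{1}_{0}(\Omega_{2})$. By 2) in Lemma \ref{local} it vanishes on $K_{2}$, so that $(Tu)_{x}\in E_{2}(x)$. By \eqref{orbit}, $LE_{1}(x)\subseteq E_{2}(x)$. The same argument for $T^{*}$ gives the opposite inclusion.

\emph{Case (N).} Let $E'_{i}(x)$ be the set of those $\alpha\in\ran(\Pi_{x})$ for which there is a ball $B$ centered at $x$ such that
\be\label{reg}
y\mapsto\langle\alpha,u_{y}\rangle_{\ell^{2}(W)}\quad\text{belongs to }H^{1}(B)\text{ for all }u\in H^{1}(\Omega_{i})\,.
\ee
By \eqref{orbit}, $\langle L\alpha,(Tu)_{y}\rangle=\langle\alpha,u_{y}\rangle$. Hence $LE'_{1}(x)=E'_{2}(x)$, and we only need to check that $E_{i}'(x)=E_{i}(x)$.

The inclusion $E_{i}(x)\subseteq E_{i}'(x)$ is clear, since the elements of $H^{1}(\Omega_{i})$ are of class $H^{1}$ on any ball which does not meet $\partial\Omega_{i}$. Conversely, let $\alpha\in E_{i}'(x)$ and $\alpha(g)\not=0$. Shrink $B$ so that the balls of twice its radius centered at distinct points of the orbit $Wx$ are disjoint. Apply \eqref{reg} to $\chi u$, where $\chi$ is smooth, is supported in the doubled ball around $gx$ and equals one on $gB$.

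If $x\notin X$, one gets $u\circ g\in H^{1}(B)$ for all $u\in H^{1}(\Omega_{i})$, and so $gx\notin K_{i}$, because $K_{i}$ has no removable points. If $x$ lies on the mirror of $r$, then $\alpha(gr)=-\alpha(g)$ and one gets $u\circ g-u\circ gr\in H^{1}(B)$. Then $gx\notin K_{i}$ by 3) in Lemma \ref{local}, applied to the reflection $grg^{-1}$. Thus $\alpha\in E_{i}(x)$.
\end{proof}

\section{Transplantation between exterior domains}

\begin{definition}\label{def}
Let $\Delta_{1}$ and $\Delta_{2}$ be Laplace operators in the exterior domains $\Omega_{1}$ and $\Omega_{2}$. We call them \emph{transplantable} if there are an open set $F\subset\RE^{n}$ (the tile), rigid motions $a_{1},\dots,a_{N}$, $b_{1},\dots,b_{N}$ and an invertible $N\times N$ matrix $t$ such that:

\noindent 1) the sets $a_{j}F$ are disjoint subsets of $\Omega_{1}$ which cover it up to a null set, and the same holds for the sets $b_{i}F$ and $\Omega_{2}$;

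\noindent 2) the operator $\mathcal T:L^{2}(\Omega_{1})\to L^{2}(\Omega_{2})$ defined by
\be\label{tiles}
(\mathcal Tu)(b_{i}x):=\sum_{j=1}^{N}t_{ij}\,u(a_{j}x)\,,\qquad x\in F\,,
\ee
satisfies $\mathcal T\Delta_{1}=\Delta_{2}\mathcal T$.
\end{definition}

In the usual setting (see \cite{BCDS}, \cite{He}) $F$ has flat faces, neighboring tiles are mirror images of each other, and 2) follows from commutation relations between $t$ and the gluing matrices. None of this is required here. The next lemma shows that the Euclidean end alone forces a group structure.

\begin{lemma}\label{group}
Let $\Delta_{1}$ and $\Delta_{2}$ be transplantable. Then, after moving $\Omega_{2}$ by a rigid motion and changing the origin, there are a finite group $W\subset O(n)$ and a unitary operator $T$ of the form \eqref{T} which maps $L^{2}(\Omega_{1})$ onto $L^{2}(\Omega_{2})$ and satisfies $T\Delta_{1}=\Delta_{2}T$ there.
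\end{lemma}
\begin{proof}
By 1), both spaces $L^{2}(\Omega_{i})$ are identified with $L^{2}(F)\otimes\CO^{N}$, and $\mathcal T=1\otimes t$. Since $\mathcal T$ intertwines the resolvents of two self-adjoint operators, $\mathcal T^{*}\mathcal T$ commutes with the resolvent of $\Delta_{1}$. So we may replace $t$ with $t(t^{*}t)^{-1/2}$ and suppose that $t$ is unitary.

By \eqref{tiles},
$$
\mathcal Tu=T_{i}u\quad\text{on }b_{i}F\,,\qquad T_{i}:=\sum_{j=1}^{N}t_{ij}\,b_{i}a_{j}^{-1}\,.
$$
We claim that $T_{i}$ does not depend on $i$. The tile has infinite measure, hence it is unbounded. Thus there is a shell $D=\{\rho<|y|<\rho'\}$ which meets every $b_{i}F$ and is so far away that $\overline D\subset\Omega_{2}$ and $a_{j}b_{i}^{-1}\overline D\subset\Omega_{1}$ for all $i$ and $j$. Take $\chi\in\Cc(\Omega_{1})$ equal to one on all the sets $a_{j}b_{i}^{-1}D$, and put $u:=\chi e_{\xi}$, where $e_{\xi}(x):=e^{i\xi\cdot x}$. Then
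$$
(\Delta+|\xi|^{2})\mathcal Tu=\mathcal T(\Delta+|\xi|^{2})u=0\qquad\text{in }D\,.
$$
Therefore $\mathcal Tu$ is real analytic in the connected set $D$. On the non-empty open set $D\cap b_{i}F$ it coincides with the entire function $T_{i}e_{\xi}$. Hence $T_{i}e_{\xi}$ does not depend on $i$, for any $\xi\in\RE^{n}$.

Finitely many distinct motions send a generic point $y$ to distinct points, and the corresponding exponentials are linearly independent functions of $\xi$. So the $T_{i}$ coincide as formal linear combinations of motions: there is a finitely supported function $c$ such that
\be\label{cg}
\sum_{j=1}^{N}t_{ij}\,b_{i}a_{j}^{-1}=\sum_{g}c(g)\,g\,,\qquad i=1,\dots,N\,.
\ee

The sets $\mathcal A:=\{a_{1},\dots,a_{N}\}$ and $\mathcal B:=\{b_{1},\dots,b_{N}\}$ have $N$ elements each, because the tiles are disjoint. By \eqref{cg}, $t_{ij}=c(b_{i}a_{j}^{-1})$ and, if $c(g)\not=0$, then $g^{-1}b_{i}\in\mathcal A$ for all $i$. Thus
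$$
g\mathcal A=\mathcal B\qquad\text{for all }g\in\supp(c)\,.
$$
Choose $g_{0}\in\supp(c)$ and replace $\Omega_{2}$ and $b_{i}$ with $g_{0}^{-1}\Omega_{2}$ and $g_{0}^{-1}b_{i}$. Then $\mathcal B=\mathcal A$, we may renumber so that $b_{i}=a_{i}$, and $c$ is supported in the group
$$
W:=\{g:g\mathcal A=\mathcal A\}\,.
$$
This group is finite, since $g\mapsto ga_{1}$ injects it into $\mathcal A$. It fixes the barycenter of any orbit, which we take as the origin.

The matrix $t_{ij}=c(a_{i}a_{j}^{-1})$ is block diagonal with respect to the $W$-orbits in $\mathcal A$, and each block is the matrix of $L$. Hence $L$ and $T=\sum c(g)g$ are unitary. Finally, the union of the tiles is $W$-invariant and has full measure in both domains. Therefore $Tu=\mathcal Tu$ a.e. in $\RE^{n}$ for all $u\in L^{2}(\Omega_{1})$.
\end{proof}

\begin{theorem}\label{trans}
Let $\Omega_{1}$ and $\Omega_{2}$ be exterior domains in $\RE^{n}$, $n\ge2$, and let the Laplace operators $\Delta_{1}$ and $\Delta_{2}$ be both in case (D) or both in case (N). If they are transplantable, then $\Omega_{1}$ and $\Omega_{2}$ are congruent.
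\end{theorem}
\begin{proof}
The unitary operator $T$ provided by Lemma \ref{group} intertwines $\Delta_{1}$ and $\Delta_{2}$. So it maps the form domain of the first onto that of the second, and Theorem \ref{rigid} applies.
\end{proof}

\begin{remark}
The hypothesis that the complements are compact enters through the connected shell $D$ in the proof of Lemma \ref{group}. It cannot be dropped, as one sees from the drums in \cite{GWW} or from their products with a line.
\end{remark}

\section{The scattering matrix at a fixed energy}
In this section all domains are in case (D). We add an index $i=1,2$ to the objects of Subsection \ref{scatt} to refer to $\Omega_{i}$.

\begin{theorem}\label{fixed}
Let $\Omega_{1}$ and $\Omega_{2}$ be exterior domains and let $W\subset O(n)$ be a finite group. Suppose that
\be\label{ST}
S_{2,k}\,T=T\,S_{1,k}
\ee
for one $k>0$ and one invertible operator $T$ of the form \eqref{T}. Then $\Omega_{2}=g\Omega_{1}$ for some $g\in W$.
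\end{theorem}

We first need a lemma which says that, for sources with small support, the outgoing resolvent behaves like a positive operator. For $f\in L^{2}(\Omega)$ we set
$$
\|f\|_{-1,\Omega}:=\sup\{|\langle v,f\rangle|:v\in H^{1}_{0}(\Omega),\ \|v\|_{H^{1}}\le1\}\,.
$$

\begin{lemma}\label{small}
For any finite set $Y\subset\RE^{n}$ there is $\delta>0$ such that
$$
\tfrac12\,\|f\|^{2}_{-1,\Omega}\le|\langle f,Gf\rangle|\le2\,\|f\|^{2}_{-1,\Omega}
$$
for all $f\in L^{2}(\Omega)$ supported in the $\delta$-neighborhood of $Y$.
\end{lemma}
\begin{proof}
Let the ball $B_{\rho}=\{|x|<\rho\}$ contain $K$ and the $1$-neighborhood of $Y$, and let $\delta\le1$. Take $\chi\in\Cc(B_{\rho+2})$ equal to one on $B_{\rho+1}$. Let $w\in H^{1}_{0}(\Omega)$ solve $(-\Delta+1)w=f$, so that $\langle f,w\rangle=\|w\|^{2}_{H^{1}}=\|f\|^{2}_{-1,\Omega}$. One has
$$
(-\Delta-k^{2})(\chi w)=f-h\,,\qquad h:=(1+k^{2})\chi w+2\nabla\chi\cdot\nabla w+w\Delta\chi\,.
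$$
Thus $Gf=\chi w+Gh$. Since $\Delta w=w$ outside $\overline{B_{\rho}}$, interior elliptic estimates give $\|h\|_{L^{2}}\le C\|w\|_{L^{2}(B_{\rho+3})}$. Therefore
$$
\big|\langle f,Gf\rangle-\|f\|^{2}_{-1,\Omega}\big|=|\langle f,\chi Gh\rangle|\le C\,\|f\|_{-1,\Omega}\,\|w\|_{L^{2}(B_{\rho+3})}\,,
$$
with $C$ independent of $\delta$ and $f$.

It remains to see that $\|w\|_{L^{2}(B_{\rho+3})}/\|w\|_{H^{1}}$ tends to zero with $\delta$, uniformly in $f$. Let $w_{l}$, with $\|w_{l}\|_{H^{1}}=1$, correspond to a sequence $\delta_{l}\to0$. Any weak limit point of $w_{l}$ in $H^{1}_{0}(\Omega)$ is orthogonal to $\Cc(\Omega\backslash Y)$, which is dense. So $w_{l}$ tends weakly to zero, and it tends to zero in $L^{2}(B_{\rho+3})$ by Rellich's compactness theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
We begin with some reductions. The scattering matrices are unitary, and so \eqref{ST} gives $T^{*}S_{2,k}=S_{1,k}T^{*}$. Thus $T^{*}T$ commutes with $S_{1,k}$, and we may replace $T$ with the unitary element $T(T^{*}T)^{-1/2}$ of $\CO[W]$. Replacing $\Omega_{2}$ and $T$ with $g_{0}^{-1}\Omega_{2}$ and $g_{0}^{-1}T$, where $c(g_{0})\not=0$, and then passing to a subgroup, we may also suppose that
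\be\label{gen}
c(1)\not=0\quad\text{and}\quad\supp(c)\text{ generates }W\,.
\ee
These assumptions are unchanged if one swaps the indices and replaces $T$ with $T^{*}$. Let
$$
D:=\bigcap_{g\in W}g(\Omega_{1}\cap\Omega_{2})
$$
and let $U$ be the unbounded component of $D$. It is a $W$-invariant exterior domain.

\smallskip
1) \emph{For any $f\in L^{2}(U)$ with bounded support,}
\be\label{GT}
G_{2}Tf=TG_{1}f\qquad\text{in }U\,.
\ee
The transpose $T^{t}=\sum c(g)g^{-1}$ commutes with $J$. So \eqref{ST} and \eqref{recip} give $T^{t}S_{2,k}=S_{1,k}T^{t}$. Since $T^{t}v[\phi]=v[T^{t}\phi]$, the function $T^{t}u_{2}[\phi]-u_{1}[T^{t}\phi]$ is an outgoing solution in $U$ with zero far field. Hence it vanishes in $U$. By \eqref{recip} again,
\begin{align*}
\int_{\Sf^{n-1}}(G_{2}Tf)^{\infty}\phi\,d\omega&=\int_{U}\big(T^{t}u_{2}[J\phi]\big)f\,dx=\int_{U}u_{1}[JT^{t}\phi]\,f\,dx\\
&=\int_{\Sf^{n-1}}(TG_{1}f)^{\infty}\phi\,d\omega
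\end{align*}
for all $\phi$. The difference of the two sides of \eqref{GT} is thus an outgoing solution of the homogeneous equation in $U$ with zero far field, and \eqref{GT} follows.

\smallskip
2) \emph{Each $x\notin X$ is the center of a ball $B$ such that the space}
$$
\mathcal V_{i}(h):=\{(u\circ h)|U\cap B:\ u\in H^{1}_{0}(\Omega_{i})\}
$$
\emph{depends neither on $i\in\{1,2\}$ nor on $h\in W$.}

Choose $B$ so small that the images under $W$ of the concentric ball $2B$ of twice its radius are disjoint, and that Lemma \ref{small}, with $Y=Wx$, applies in both domains to functions supported in the closure of $WB$. For $f\in L^{2}(U\cap WB)$, \eqref{GT} gives $\langle Tf,G_{2}Tf\rangle=\langle f,G_{1}f\rangle$. Therefore
$$
\|f\|_{-1,\Omega_{1}}\le2\,\|Tf\|_{-1,\Omega_{2}}\,.
$$
So, for any $u\in H^{1}_{0}(\Omega_{1})$ and $f\in L^{2}(U\cap WB)$,
$$
|\langle Tu,f\rangle|=|\langle u,T^{*}f\rangle|\le2\,\|u\|_{H^{1}}\|f\|_{-1,\Omega_{2}}\,.
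$$
By the Hahn--Banach theorem and the reflexivity of $H^{1}_{0}(\Omega_{2})$, there is $v\in H^{1}_{0}(\Omega_{2})$ such that $v=Tu$ a.e. in $U\cap WB$.

Apply this to $\chi u$, where $\chi\in\Cc(h(2B))$ equals one on $hB$. For $g\in W$ and $y\in B$ one has $T(\chi u)(ghy)=c(g)\,u(hy)$. Hence $\mathcal V_{1}(h)\subseteq\mathcal V_{2}(gh)$ whenever $c(g)\not=0$. The same argument for $T^{*}=\sum\overline{c(g)}\,g^{-1}$ gives the opposite inclusion. The claim then follows from \eqref{gen}.

\smallskip
3) \emph{The sets $\Omega_{1}\backslash U$ and $\Omega_{2}\backslash U$ have measure zero.}

Let $B$ be as in 2) and let $0\le u\in\Cc(B\cap\Omega_{1})$. By 2), for each $i$ and $h$ there is $u_{i,h}\in H^{1}_{0}(h^{-1}\Omega_{i})$ which equals $u$ on $U\cap B$. Put
$$
w:=\min\big\{u,\ \min_{i,h}|u_{i,h}|\big\}\,.
$$
The lattice operations are continuous in $H^{1}$. Approximating each function by compactly supported ones, one gets $w\in H^{1}_{0}(D)$. Since $U$ is a component of $D$, it follows that $1_{U}w\in H^{1}(\RE^{n})$. But $1_{U}w=1_{U}u$. As $u$ and $x$ are arbitrary, $1_{U}\in H^{1}_{\rm loc}(\Omega_{1}\backslash X)$. A characteristic function of class $H^{1}_{\rm loc}$ has zero gradient, and so $1_{U}$ is a.e. constant on each component of $\Omega_{1}\backslash X$.

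Now let $x\in\Omega_{1}\cap(X\backslash Z)$ lie on the mirror of $r$. A small ball centered at $x$ is contained in $\Omega_{1}$ and is cut by $X$ into two half-balls. The function $1_{U}$ is a.e. constant on each of them, and the two constants agree because $rU=U$. Thus $1_{U}$ is a.e. constant on the connected set $\Omega_{1}\backslash Z$, and the constant is one. The proof for $\Omega_{2}$ is the same.

\smallskip
4) \emph{Conclusion.} Let $u\in\Cc(\Omega_{1})$ and $f:=(-\Delta-k^{2})u$. By 3), $f\in L^{2}(U)$, and $G_{1}f=u$ by uniqueness. By \eqref{GT}, $Tu=G_{2}Tf$ in $U$. By 3), both sides vanish a.e. outside $U$. Since $Tu$ has compact support, $Tu\in H^{1}_{0}(\Omega_{2})$. In the same way $T^{*}\Cc(\Omega_{2})\subseteq H^{1}_{0}(\Omega_{1})$, and Theorem \ref{rigid} ends the proof.
\end{proof}

\section{Examples: intertwining operators which are not invertible}
In this section we show that the invertibility of $T$ cannot be replaced by the requirement that its rank in $\ell^{2}(W)$ be large. We denote by $r_{j}$ the reflection in the coordinate hyperplane $H_{j}:=\{x_{j}=0\}$. The boundary condition is always the Dirichlet one.

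\subsection{Coplanar screens}
Let $K_{1}$ and $K_{2}$ be any two screens contained in $H_{1}$. Functions which are odd in $x_{1}$ are scattered by neither of them, and so \eqref{ST} holds with $T=1-r_{1}$. This operator has rank one half of the order of $W=\{1,r_{1}\}$, and it carries no information on the screens.

\subsection{A ball with fins}
Let $n\ge3$ be odd and let $W$ be the group of order $2^{n}$ generated by $r_{1},\dots,r_{n}$. We define the cones
$$
C_{j}^{\pm}:=\Big\{x\in H_{j}:\ \pm\prod_{i\not=j}x_{i}\ge0\Big\}
$$
and the obstacles
$$
K^{\pm}:=\{|x|\le1\}\cup\bigcup_{j=1}^{n}\{x\in C_{j}^{\pm}:|x|\le j+1\}\,.
$$
They are star-shaped, so that $\Omega^{\pm}:=\RE^{n}\backslash K^{\pm}$ are exterior domains. Each fin is the closure of a relatively open subset of a hyperplane, so there are no removable points.

The characters of $W$ split functions into $2^{n}$ parity classes. Let $P_{s}$ be the projection onto the sum of the $\binom ns$ classes which are odd in exactly $s$ coordinates, and put
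$$
P:=P_{(n-1)/2}\,,\qquad V:=\sum_{s>(n-1)/2}P_{s}-\sum_{s<(n-1)/2}P_{s}\,.
$$
Thus $V$ belongs to $\CO[W]$, $V=V^{*}$ and $V^{2}=1-P$.

\begin{theorem}\label{near}
The obstacles $K^{+}$ and $K^{-}$ are not congruent. For all $k>0$, their scattering matrices $S_{k}^{\pm}$ commute with $P$ and
$$
S_{k}^{-}\,V=V\,S_{k}^{+}\,.
$$
In particular, $S^{+}_{k}$ and $S^{-}_{k}$ are unitarily equivalent on $\ker(P)$, which consists of a fraction $1-2^{-n}\binom{n}{(n-1)/2}=1-O(n^{-1/2})$ of the parity classes.
\end{theorem}
\begin{proof}
Suppose that a rigid motion $g$ maps $K^{+}$ onto $K^{-}$. Since $n-1$ is even, both sets are symmetric with respect to the origin, and so $g\in O(n)$. In the shell $j<|x|<j+1$, $1\le j\le n$, the set $K^{\pm}$ coincides with $\bigcup_{i\ge j}C_{i}^{\pm}$. The hyperplanes in which this cone has interior points are $H_{j},\dots,H_{n}$. Hence $g$ permutes them for every $j$, and so it preserves each $H_{j}$.

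Thus $g$ is diagonal, with entries $\epsilon_{j}=\pm1$, and $\prod_{i\not=j}\epsilon_{i}=-1$ for all $j$. These equations force all the $\epsilon_{j}$ to be equal. But then $\prod_{i\not=j}\epsilon_{i}=\epsilon_{1}^{n-1}=1$, a contradiction.

Now let
$$
T:=1-\sum_{j=1}^{n}r_{j}=\sum_{s=0}^{n}(2s+1-n)P_{s}\,.
$$
Let $u\in\Cc(\Omega^{\pm})$. Then $Tu$ vanishes on the closed unit ball. If $y$ belongs to the $j$-th fin of $K^{\mp}$, then $r_{j}y=y$, while $r_{i}y\in K^{\pm}$ for $i\not=j$. Therefore
$$
Tu(y)=u(y)-u(r_{j}y)-\sum_{i\not=j}u(r_{i}y)=0\,.
$$
So the smooth and compactly supported function $Tu$ vanishes on $K^{\mp}$, and it belongs to $H^{1}_{0}(\Omega^{\mp})$. By density, $TH^{1}_{0}(\Omega^{\pm})\subseteq H^{1}_{0}(\Omega^{\mp})$.

The operator $T$ commutes with radial cut-off functions and is symmetric with respect to both the $L^{2}$ product and the Dirichlet form. Consequently it maps weak solutions of the homogeneous Dirichlet problem in $\Omega^{\pm}$ to weak solutions in $\Omega^{\mp}$. It also preserves the radiation condition, and $Tv[\phi]=v[T\phi]$. By uniqueness, $Tu^{\pm}[\phi]=u^{\mp}[T\phi]$, and so
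$$
S_{k}^{\mp}\,T=T\,S_{k}^{\pm}\,.
$$
It follows that even polynomials in $T$ commute with $S^{\pm}_{k}$, and that odd polynomials intertwine them. The spectrum of $T$ is a finite subset of $\RE$. Hence $P$, the projection onto $\ker(T)$, is an even polynomial in $T$, and $V$, the sign of $T$, is an odd one. The size of the fraction follows from Stirling's formula.
\end{proof}

\begin{remark}
For $n=3$ the two obstacles scatter in a unitarily equivalent way on five of the eight parity classes. These include all the waves which are even under $x\mapsto-x$, on which every fin acts. By Theorem \ref{fixed}, in no odd dimension and at no energy can $V$ be completed to an invertible intertwining operator in the algebra of a finite orthogonal group.
\end{remark}

\end{document}
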